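\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\ve}[1]{\mathbf{#1}}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\sloppy
\title{A Short Proof of the Capacity Theorem for Compute-Forward Multiple Access}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Compute-Forward Multiple Access (CFMA), the receiver of a two-user Gaussian multiple-access channel decodes the sum of two lattice codewords and then one of the codewords. Zhu and Gastpar determined when this scheme reaches the sum capacity and when it reaches the whole capacity region. We prove all three cases of their theorem from first principles, keeping Voronoi shaping and nearest-point decoding. One random vector generates the four nested lattices, and one counting inequality controls both shaping and decoding. The thresholds $3/4$ and $1$ are then read off from the polynomial $u^2-u+1$. No existence theorem for good lattices is used.
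\end{abstract}

\section{Introduction}
Compute-and-forward \cite{NG} lets a receiver decode integer combinations of lattice codewords, and a decoded combination helps in decoding the next one \cite{N,OEN}. Zhu and Gastpar \cite{ZG} matched the scale of each user's lattice to the channel and called the resulting scheme CFMA. Their main result \cite[Thm.~3]{ZG} describes its performance on the two-user Gaussian multiple-access channel (MAC) by a single channel parameter $A$. The scheme misses the sum capacity if $A<3/4$, attains it if $A\ge3/4$, and attains the entire capacity region without time-sharing if $A\ge1$.

The proof in \cite{ZG} starts from chains of simultaneously good lattices \cite{ELZ,NCL} and from the analysis of dithered noise in \cite{EZ}. The simplest replacement we know for this foundation is due to Ordentlich and Erez \cite{OE}, and it underlies the compute-and-forward theorems of \cite{NCNC}. The CFMA rates are derived again, for multiple antennas, in \cite{ZEZ}. An approach with joint typicality decoders is developed in \cite{LFPNG}. For a single lattice, Ordentlich \cite{O} obtains goodness for quantization and for coding from Siegel's mean value formula.

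Here we give a complete proof that quotes none of these results. It rests on two simplifications. First, we take a lattice with one random generator and obtain the whole chain by multiplying that generator by powers of two. With suitable volumes, the inequalities of Markov and Chebyshev suffice for the error analysis. Second, we describe a rate pair by one user's distance from its single-user capacity, written as $\frac12\log(1+u^2)$. The fine lattices are then nested in the required order when
\[
u^2-u+1\le A .
\]
The left side has minimum $3/4$, and it equals $1$ at the corner point $u=0$.

The tools are known. The random lattice is the one used by Davenport and Rogers \cite{DR} for the Minkowski--Hlawka theorem. Part~(a) of Lemma~\ref{lem} is the usual averaging bound \cite{L}. Part~(b) adapts a variance computation for Haar-random lattices, found in this form in \cite[Sec.~2.3]{NS}; a variant using Jensen's inequality is in \cite{O}. Comparing the density of a dither with that of a ball goes back to \cite{EZ}. The doubling argument for the power constraint is from \cite{GMR}.

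Section~\ref{sec:lattice} sets up the codes and proves the lattice lemma. Section~\ref{sec:mac} proves the theorem and compares the argument with earlier ones. Bold letters denote vectors, and $|\cdot|$ applied to a set is its cardinality. Balls are closed, and are centered at the origin unless stated otherwise.

\section{Nested lattice codes and a counting lemma}\label{sec:lattice}
The channel is
\[
\ve y=h_1\ve x_1+h_2\ve x_2+\ve z,\qquad \EE\|\ve x_k\|^2\le nP,
\]
where $\ve z$ is standard Gaussian in $\mathbb R^n$. Absorbing $\sqrt P$ into the gains and their signs into the inputs, we take $P=1$ and $h_1,h_2\ge0$. Thus $h_k^2$ is the received signal-to-noise ratio of user $k$. Put
\[
S:=\sqrt{1+h_1^2+h_2^2},\qquad A:=h_1h_2/S,
\]
so that
\begin{equation}\label{eq:det}
(1+h_1^2)(1+h_2^2)=S^2(1+A^2).
\end{equation}
Let $C_k:=\frac12\log(1+h_k^2)$ and $C_{sum}:=\log S$. The capacity region is given by $0\le R_k\le C_k$ and $R_1+R_2\le C_{sum}$. Its \emph{dominant face} is the part where $R_1+R_2=C_{sum}$.

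\subsection{Nested lattice codes}
For a lattice $\Lambda\subset\mathbb R^n$, let $Q_\Lambda(\ve v)$ be the lattice point nearest to $\ve v$, with ties broken lexicographically. Write $[\ve v]\bmod\Lambda:=\ve v-Q_\Lambda(\ve v)$. The Voronoi region $\mathcal V:=Q_\Lambda^{-1}(\ve 0)$ consists of one shortest vector from each coset of $\Lambda$.

A code consists of two nonzero scalars $\underline\beta=(\beta_1,\beta_2)$ and a chain of four lattices: fine lattices $\Lambda_1,\Lambda_2$ and shaping lattices $\Lambda_1^s,\Lambda_2^s\subseteq\Lambda_1\cap\Lambda_2$. Their Voronoi regions are $\mathcal V_k$ and $\mathcal V_k^s$, with volumes $V_k$ and $V_k^s$. User $k$ has the codebook $\Lambda_k\cap\mathcal V_k^s$, of rate $\frac1n\log(V_k^s/V_k)$.

\subsection{A chain from one random vector}
Fix $n\ge2$ and $L,V_0>0$, and let $\theta$ be uniform on $[0,1)^{n-1}$. For a positive integer multiple $V$ of $V_0$, define
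\[
\Lambda(V):=\big(L\mathbb Z^{n-1}\times\{0\}\big)
+\mathbb Z\,\frac{V}{V_0}\big(L\theta,\;V_0L^{1-n}\big).
\]
Its Voronoi region has volume $V$, and $\Lambda(V')\subseteq\Lambda(V)$ whenever $V'/V$ is an integer.

\begin{lemma}[Voronoi regions and balls]\label{lem}
Let $\mathcal V$ be the Voronoi region of $\Lambda=\Lambda(V)$. Let $B$ be a ball of positive radius at most $L/4$, and put $\mu:=\vol(B)/V$. With probabilities averaged over $\theta$:
\begin{itemize}
\item[(a)] $\PP(\ve v\notin\mathcal V)\le\mu+2^{1-n}$ for each fixed $\ve v\in B$;
\item[(b)] $\PP(\ve s\notin B)\le2/\mu$ for $\ve s$ uniform on $\mathcal V$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Let $D$ be a ball with any center and radius at most $L/4$ that contains $\ve 0$. We claim that
\begin{equation}\label{eq:count}
\EE\,\big|D\cap\Lambda\setminus\{\ve 0\}\big|\le\vol(D)/V+2^{1-n}.
\end{equation}
The lattice consists of layers at heights $j\tau$, $j\in\mathbb Z$, where $\tau:=VL^{1-n}$. Layer $0$ meets $D$ only in $\ve 0$. Every other layer is a uniformly shifted copy of $L\mathbb Z^{n-1}$. On average it has $L^{1-n}g(j\tau)$ points in $D$, where $g(t)$ is the $(n-1)$-dimensional volume of the section of $D$ at height $t$. Since $g$ is unimodal,
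\[
\sum_j g(j\tau)\le\frac1\tau\int g+\max g
\le\frac{\vol(D)}\tau+\Big(\frac L2\Big)^{n-1},
\]
which gives \eqref{eq:count}.

(a) If $\ve v\notin\mathcal V$, the ball with center $\ve v$ and radius $\|\ve v\|$ contains a nonzero lattice point. Apply \eqref{eq:count} and Markov's inequality.

(b) Let $\nu(\ve s):=|(\ve s+\Lambda)\cap B|$. The translates of $\mathcal V$ tile $\mathbb R^n$ and $\nu$ is $\Lambda$-periodic. Hence $\EE\,\nu(\ve s)=\mu$ and
\[
\EE\,\nu(\ve s)^2=\frac1V\int_B\EE\,\nu(\ve v)\,d\ve v\le\mu(\mu+2),
\]
by \eqref{eq:count} with $D=B-\ve v$. So $\nu(\ve s)$ has variance at most $2\mu$. As $\ve s$ is shortest in its coset, $\ve s\notin B$ forces $\nu(\ve s)=0$. By Chebyshev's inequality this has probability at most $2/\mu$.
\end{IEEEproof}

\section{The 2-user Gaussian MAC}\label{sec:mac}
The scheme of \cite{ZG} uses two linearly independent vectors $\ve a,\ve b\in\mathbb Z^2$.
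\begin{itemize}
\item Encoding: The dithers $\ve d_k$ are independent, uniform on $\mathcal V_k^s$, and known to the receiver. To send the codeword $\ve t_k$, user $k$ transmits the vector $\ve x_k$ given by
\[
\beta_k\ve x_k=[\ve t_k+\ve d_k]\bmod\Lambda_k^s=:\tilde{\ve t}_k+\ve d_k .
\]
Here $\tilde{\ve t}_k\in\ve t_k+\Lambda_k^s\subseteq\Lambda_k$. For every message pair, the vectors $\beta_k\ve x_k$ are independent and uniform on $\mathcal V_k^s$. The power constraint thus says that $\mathcal V_k^s$ has second moment at most $\beta_k^2$ per dimension.
\item Decoding: The receiver finds $\sum_ka_k\tilde{\ve t}_k$ and then $\sum_kb_k\tilde{\ve t}_k$. Each time it quantizes, to a fine lattice, a linear combination of the vectors it knows. It then solves for $\tilde{\ve t}_k$ and outputs $\ve t_k=[\tilde{\ve t}_k]\bmod\Lambda_k^s$.
\end{itemize}

\begin{definition}[Achievable rate pair]
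CFMA achieves $(R_1,R_2)$ if, for every $\delta>0$ and all large $n$, some code of this form meets the power constraints, has rates at least $R_k-\delta$, and has error probability at most $\delta$.
\end{definition}

The rate expressions of the scheme are \cite{ZG}
\begin{align*}
r_k(\ve a,\underline\beta)&:=\frac12\log\frac{\beta_k^2S^2}{K},\\
r_k(\ve b|\ve a,\underline\beta)&:=\frac12\log\frac{\beta_k^2K}{\beta_1^2\beta_2^2(a_2b_1-a_1b_2)^2},
\end{align*}
where
\[
K:=a_1^2\beta_1^2+a_2^2\beta_2^2+(a_1\beta_1h_2-a_2\beta_2h_1)^2 .
\]
When these four rates are nonnegative, the \emph{CFMA rate pair} gives user $k$ its smallest rate among the sums in which its coefficient is nonzero. We use these formulas only as notation, and prove the achievability that we need.

For $\ve a=(1,1)$ and $\underline\beta=(1,\beta)$ we have
\[
K=1+\beta^2+\eta^2,\qquad\eta:=h_2-\beta h_1,
\]
and we put $f(\beta):=K-\beta S$. For $\ve b=(0,1)$,
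\begin{equation}\label{eq:b01}
\big(r_1(\ve a,\underline\beta),r_2(\ve b|\ve a,\underline\beta)\big)
=\Big(\tfrac12\log\tfrac{S^2}K,\ \tfrac12\log K\Big),
\end{equation}
and for $\ve b=(1,0)$,
\begin{equation}\label{eq:b10}
\big(r_1(\ve b|\ve a,\underline\beta),r_2(\ve a,\underline\beta)\big)
=\Big(\tfrac12\log\tfrac K{\beta^2},\ \tfrac12\log\tfrac{\beta^2S^2}K\Big).
\end{equation}
Both pairs sum to $C_{sum}$.

\begin{theorem}[Achievable rate pairs]\label{thm:code}
If $f(\beta)\le0$, then CFMA achieves \eqref{eq:b01} and \eqref{eq:b10} with the indicated coefficients.
\end{theorem}

\begin{IEEEproof}
The hypothesis forces $\beta>0$. A common factor in $\underline\beta$ only rescales the lattices, so exchanging the users replaces $\beta$ by $1/\beta$. This divides $K$ and $f$ by $\beta^2$ and exchanges \eqref{eq:b01} with \eqref{eq:b10}. It therefore suffices to treat \eqref{eq:b01}.

\emph{Decoder.} Let $\ve w:=\ve x_1+\beta\ve x_2$ and $\alpha:=(h_1+\beta h_2)/S^2$. Since $\ve y-h_1\ve w=\eta\ve x_2+\ve z$, we have
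\begin{align}
\alpha\ve y-\ve d_1-\ve d_2&=\tilde{\ve t}_1+\tilde{\ve t}_2+\ve z_1,\label{eq:y1}\\
\tfrac\beta K\big(\beta\ve w+\eta(\ve y-h_1\ve w)\big)-\ve d_2&=\tilde{\ve t}_2+\ve z_2,\label{eq:y2}
\end{align}
with the effective noises
\begin{align*}
\ve z_1&:=(\alpha h_1-1)\ve x_1+(\alpha h_2-\beta)\ve x_2+\alpha\ve z,\\
\ve z_2&:=\tfrac\beta K(\beta\ve x_1-\ve x_2+\eta\ve z).
\end{align*}
Suppose that $\Lambda_2\subseteq\Lambda_1$ and $\ve z_k\in\mathcal V_k$ for $k=1,2$. Applying $Q_{\Lambda_1}$ to \eqref{eq:y1} gives $\tilde{\ve t}_1+\tilde{\ve t}_2$, and adding the dithers gives $\ve w$. Applying $Q_{\Lambda_2}$ to \eqref{eq:y2} then gives $\tilde{\ve t}_2$, so decoding succeeds.

The squares of the three coefficients in $\ve z_k$ sum to
\[
N_1=1+\beta^2-\frac{(h_1+\beta h_2)^2}{S^2}=\frac K{S^2},\qquad
N_2=\frac{\beta^2}K .
\]
The target rates \eqref{eq:b01} are thus $\frac12\log(\beta_k^2/N_k)$. From $K\le\beta S$ and $K\ge1+\beta^2$ we get
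\[
N_1\le N_2<\min\{1,\beta^2\}.
\]

\emph{Lattices.} Take any $\epsilon\in(0,1/3)$ so small that $(1+\epsilon)N_2<(1-3\epsilon)\min\{1,\beta^2\}$. Let $B$ be the ball of radius $\rho:=\sqrt{n(1-3\epsilon)}$, and $B_k$ the ball of radius $\sqrt{n(1+\epsilon)N_k}$. Define $V_k$ and $V_k^s$ by rounding
\[
n\vol(B_k)\qquad\text{and}\qquad n^{-1/4}\vol(\beta_kB),
\]
respectively, down to integer powers of two. The ratio $\vol(\beta_kB)/\vol(B_2)$ grows exponentially, so $V_1\le V_2\le V_k^s$ for large $n$. With $V_0:=V_1$, $L:=4(1+\beta)\sqrt n$ and a common $\theta$, set
\[
\Lambda_k:=\Lambda(V_k),\qquad\Lambda_k^s:=\Lambda(V_k^s).
\]
These form a chain with $\Lambda_k^s\subseteq\Lambda_2\subseteq\Lambda_1$. The rates tend to
\[
\frac12\log\frac{(1-3\epsilon)\beta_k^2}{(1+\epsilon)N_k},
\]
which approaches the target as $\epsilon\to0$.

\emph{Error probability.} Let $F$ be the event that $\ve x_k\notin B$ or $\ve z_k\notin\mathcal V_k$ for some $k$. Lemma~\ref{lem}(b), applied to $\beta_kB$, gives $\PP(\ve x_k\notin B)\le2n^{-1/4}$.

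The noises depend on $\theta$ through the inputs, so we replace the inputs before using part~(a). Let $\ve x_1',\ve x_2'$ be uniform on $B$, independent of each other and of $(\theta,\ve z)$. Let $\ve z_k'$ be $\ve z_k$ with these inputs. Given $\theta$, the density of $\ve x_k$ is at most $\beta_k^n/V_k^s\le2n^{1/4}/\vol(B)$. On $B$, this is $2n^{1/4}$ times the density of $\ve x_k'$. Hence
\begin{equation}\label{eq:F}
\PP(F)\le4n^{-1/4}+4\sqrt n\sum_{k=1}^2\PP(\ve z_k'\notin\mathcal V_k).
\end{equation}
Now $\ve z_k'$ is independent of $\theta$, and Lemma~\ref{lem}(a) gives
\[
\PP(\ve z_k'\notin\mathcal V_k)\le\PP(\ve z_k'\notin B_k)+2/n+2^{1-n}.
\]
Expanding the square and using $\|\ve x_i'\|^2\le n$ shows that $\|\ve z_k'\|^2-nN_k$ is at most a fixed linear combination of
\[
\|\ve z\|^2-n,\quad\langle\ve x_1',\ve x_2'\rangle,\quad
\langle\ve x_1',\ve z\rangle,\quad\langle\ve x_2',\ve z\rangle .
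\]
Each of these has second moment at most $2n$, because the coordinates of $\ve x_i'$ are centered and uncorrelated with variance at most $1$. Chebyshev's inequality gives $\PP(\ve z_k'\notin B_k)=O(1/n)$, and \eqref{eq:F} becomes $\PP(F)=O(n^{-1/4})$. For each $n$, fix a value of $\theta$ for which the probability of $F$ is at most this average. The error probability then tends to zero.

\emph{Power.} For these lattices and large $n$, we have $\PP(\ve x_k\notin B)\le\epsilon<1/2$. So the image of $B$ fills more than half of the torus $\mathbb R^n/(\beta_k^{-1}\Lambda_k^s)$, and it meets the image of $\ve v-B$ for every $\ve v$. Every coset therefore has a point in $2B$. Since $\ve x_k$ is shortest in its coset, $\|\ve x_k\|\le2\rho$ always, and
\[
\EE\|\ve x_k\|^2\le\rho^2+3\epsilon\rho^2=n(1-9\epsilon^2)\le n .
\]
Thus the power constraints hold.
\end{IEEEproof}

We can now prove the main result.

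\begin{theorem}[Capacity with CFMA, Zhu and Gastpar]\label{thm:main}
Consider CFMA with $a_1,a_2\ne0$.

\textbf{Case I):} If $A<3/4$, no CFMA rate pair reaches the sum capacity, whatever the choice of $\ve a$, $\ve b$ and $\underline\beta$.

\textbf{Case II):} If $A\ge3/4$, the quadratic $f$ has real roots $\beta'\le\beta''$. For every $\beta\in[\beta',\beta'']$, CFMA with $\ve a=(1,1)$ achieves the sum capacity, at the pair \eqref{eq:b01} with $\ve b=(0,1)$ and at the pair \eqref{eq:b10} with $\ve b=(1,0)$.

\textbf{Case III):} If $A\ge1$, the pairs of Case II include every point of the dominant face.
\end{theorem}

\begin{remark}
As in \cite{ZG}, Case I concerns the rate expressions of the scheme. The condition $A\ge1$ is equivalent to $(h_1^2-1)(h_2^2-1)\ge2$. Hence CFMA achieves the whole capacity region once both signal-to-noise ratios are at least $1+\sqrt2$.
\end{remark}

\begin{IEEEproof}
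\textbf{Case I).} The number $\kappa:=2(\sqrt{1+A^2}-A)$ is strictly decreasing in $A$ and equals $1$ at $A=3/4$, so here $\kappa>1$. Put $\gamma_k:=a_k\beta_k$. By the arithmetic--geometric mean inequality and \eqref{eq:det},
\begin{align*}
K&=(1+h_2^2)\gamma_1^2+(1+h_1^2)\gamma_2^2-2AS\gamma_1\gamma_2\\
&\ge\kappa S|\gamma_1\gamma_2|\ge\kappa S|\beta_1\beta_2| .
\end{align*}
Both users occur in the first sum, so $R_k\le r_k(\ve a,\underline\beta)$ and
\[
R_1+R_2\le\log\frac{|\beta_1\beta_2|S^2}K\le C_{sum}-\log\kappa<C_{sum}.
\]

\textbf{Case II).} For $\ve a=(1,1)$ and $\underline\beta=(1,\beta)$, completing the square gives
\[
(1+h_1^2)K=\big((1+h_1^2)\beta-AS\big)^2+S^2 .
\]
Substitute $\beta=S(A+u)/(1+h_1^2)$. Then $K=S^2(1+u^2)/(1+h_1^2)$, and therefore
\begin{align}
f(\beta)&=\frac{S^2}{1+h_1^2}\,(u^2-u+1-A),\label{eq:f}\\
r_1(\ve a,\underline\beta)&=C_1-\tfrac12\log(1+u^2).\label{eq:r}
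\end{align}
For $A\ge3/4$, the roots of $f$ are at $u=\frac12\pm\sqrt{A-3/4}$, and $f\le0$ between them. Apply Theorem~\ref{thm:code}.

\textbf{Case III).} Let $(R_1,R_2)$ lie on the dominant face. By \eqref{eq:det}, the two nonnegative numbers $C_k-R_k$ sum to
\[
\tfrac12\log(1+A^2)\le\log(1+A).
\]
One of them is thus at most $\frac12\log(1+A)$. By the symmetry noted in the proof of Theorem~\ref{thm:code}, we may assume it is the first. Then $R_1=C_1-\frac12\log(1+u^2)$ for some $u\in[0,\sqrt A]$, and
\[
u^2-u+1\le\max\{1,u^2\}\le A .
\]
By \eqref{eq:f}, the corresponding $\beta$ lies in $[\beta',\beta'']$. By \eqref{eq:r}, the pair \eqref{eq:b01} has first entry $R_1$. Its sum is $C_{sum}$, so it equals $(R_1,R_2)$.
\end{IEEEproof}

\subsection{A comparison with earlier proofs}
\begin{itemize}
\item \emph{Lattices.} The proof in \cite{ZG} imports simultaneously good chains from \cite{ELZ,NCL}. The simpler route of \cite{OE} lifts nested linear codes over a growing prime field, and establishes goodness for quantization and for coding. Here Lemma~\ref{lem} does this work. It needs no finite fields, no normalized second moments and no formula for the volume of a ball. Unlike \cite{O}, it also needs no invariant measure on the space of lattices.
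\item \emph{Effective noise.} In \cite{EZ,ZEZ} the dither is compared with a Gaussian vector, using covering-good lattices and exponential tail bounds. In \cite{OE} a separate theorem treats mixtures of dithers and noise. In \eqref{eq:F} the change of measure costs only $4\sqrt n$, which Chebyshev's inequality absorbs.
\item \emph{The dominant face.} In \cite{ZG}, the parameters of both corner points are compared with the roots of $f$ in an appendix, and the overlap of the two resulting segments rests on two further inequalities stated without proof. Here each point is reached from its nearer corner. One inequality suffices, and the overlap needs no separate argument.
\end{itemize}

\section{Concluding Remarks}
Achievability in the CFMA theorem comes down to the lattice-point count \eqref{eq:count} and the ordering $N_1\le N_2$ of two noise powers. In the variable $u$, this ordering reads $u^2-u+1\le A$, which explains why the channel enters only through $A$. The lattices above serve to prove existence, and we make no claim that they can be decoded efficiently.

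\end{document}
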